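\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\bt}{\mathbin{\square}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Borddef}{\operatorname{Bord}^{\mathrm{def}}_{2,1,0}(\mathbb{D})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Cospan}{Cospan}
\DeclareMathOperator{\IndCoh}{IndCoh}
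\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\coev}{coev}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Untruncated Rozansky--Witten models of cotangent bundles and their defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the pivotality theorem for truncated affine Rozansky--Witten models to the untruncated models with target $T^*X$, for every smooth variety~$X$. The associated extended defect TQFT is constructed directly, without the cobordism hypothesis with singularities. We then determine how much dualisability survives in the next dimension: a line defect between fibred surface defects has an adjoint precisely if it is compact and has proper support. No target of positive dimension is 3-dualisable, and the affine models are not linear over their ring of local operators.
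\end{abstract}

\tableofcontents

\section{Introduction and summary}

Rozansky--Witten theory \cite{RW} attaches a 3-dimensional topological sigma model to a holomorphic symplectic manifold. Kapustin, Rozansky and Saulina \cite{KRS,KR} argued that these models should be the objects of a 3-category whose morphisms are surface, line and point defects. For cotangent bundles they described the defects in terms of potentials and matrix factorisations.

For the targets $T^*\C^n$, Brunner, Carqueville and Roggenkamp \cite{BCR} constructed a truncation of the expected structure. It is a symmetric monoidal 2-category~$\mathcal C$ of lists of variables, polynomials, and isomorphism classes of matrix factorisations. Together with Fragkos they proved that $\mathcal C$ is pivotal, with all objects fully dualisable \cite[Thm.\,1.1]{BCFR}. From this they obtained an extended defect TQFT, assuming the cobordism hypothesis with singularities of \cite{Lu}; see \cite{Stw} for the status of that hypothesis.

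Several untruncated models have appeared since. Riva \cite{Ri1,Ri2} built an $(\infty,3)$-category whose 1-morphisms have two-sided adjoints, but whose line defects are quasi-coherent sheaves instead of matrix factorisations. Stefanich \cite{Ste} gave a general method for categorifying sheaf theories. He obtained from it a conical version of the bulk theory of $T^*X$, and noted that non-conical versions arise by periodisation. Ben-Zvi and Nadler \cite{BZN} and Yiu \cite{Yi} model the boundary conditions of $T^*X$ by sheaves of categories on $X\times\A^1$, following Tamarkin's idea, and Yiu identifies Hom categories with matrix factorisations.

\medskip

In this paper we remove from the results of \cite{BCFR} the truncation of the pivotality theorem, the restriction to affine targets, and the unproved hypothesis. Throughout, $\mathcal C$ is taken in its $\Z_2$-graded form, without R- and flavour charges, and matrix factorisations may have infinite rank. A surface defect from $T^*X$ to $T^*X'$ is a span $X\leftarrow Y\to X'$ with a function~$W$ on~$Y$. We call it \textsl{fibred} if $Y\to X\times X'$ is smooth, as is the case for every 1-morphism of~$\mathcal C$. Our first result (proved in Sections~\ref{sec:target} and~\ref{subsec:pivotal}) is:

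\begin{theorem}\label{thm:pivotal}
Smooth complex varieties and the surface defects between them are the objects and 1-morphisms of a symmetric monoidal $(\infty,3)$-category $\RW$ with the following properties.
\begin{enumerate}
\item $\RW$ has a symmetric monoidal subcategory $\RW^{\mathrm{aff}}$ whose homotopy 2-category is equivalent to~$\mathcal C$, compatibly with monoidal products.
\item Every object is self-dual, and every 1-morphism~$f$ has a two-sided adjoint~$f^\dagger$.
\item The pivotality relations hold before truncation. That is, taking left and right mates gives naturally equivalent functors $\Hom(f,g)\to\Hom(g^\dagger,f^\dagger)$, and the left and right comparison maps $f^\dagger\circ g^\dagger\to(g\circ f)^\dagger$ are equivalent.
\end{enumerate}
In particular $\Ho_2(\RW)$ is pivotal, and all its objects are fully dualisable.
\end{theorem}

The construction of $\RW$ applies Stefanich's method to the periodisation just mentioned, and adjoints of spans go back to Haugseng \cite{Ha}. Parts (i) and~(iii) appear to be new, as do the next two theorems. The first of these (proved in Section~\ref{subsec:tqft}) uses no form of the cobordism hypothesis.

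\begin{theorem}\label{thm:tqft}
Let $\mathbb D$ be the defect data given by all objects, 1- and 2-morphisms of $\Ho_2(\RW)$. There is a symmetric monoidal 2-functor
\[
\zz\colon\Borddef\lra\Ho_2(\RW)
\]
which evaluates every label to itself. On bordisms with affine labels it takes values in $\Ho_2(\RW^{\mathrm{aff}})\simeq\mathcal C$.
\end{theorem}

Once point defects are retained, one can ask for adjoints of line defects. In Section~\ref{sec:lines} we prove:

\begin{theorem}\label{thm:lines}
Let $f=(Y,W)$ and $g=(Y',W')$ be fibred surface defects from $T^*X$ to $T^*X'$. A line defect $\F\colon f\to g$ has a right adjoint if and only if it is compact and its support in $Y\times_{X\times X'}Y'$ is proper over~$Y'$. It has a left adjoint if and only if it is compact and its support is proper over~$Y$.
\end{theorem}

If $X$ and~$X'$ are points and the potentials are polynomials with isolated singularities, this recovers the existence of adjoints proved by Carqueville and Murfet \cite{CM}. Properness of support plays a similar role for integral transforms in \cite{BNP}.

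The affine models are not 3-dualisable, because their state spaces are infinite-dimensional \cite{BCR}. It is suggested in \cite[Sect.\,4\,\&\,5.1.4]{BCFR} that they nevertheless extend to three dimensions over their ring of local operators $\C[x,\alpha]$. Section~\ref{sec:third} shows that Theorem~\ref{thm:pivotal}(ii) cannot be pushed one level higher, and that the suggestion fails at chain level:

\begin{theorem}\label{thm:third}
\begin{enumerate}
\item A smooth variety~$X$ is 3-dualisable in $\RW$ only if it is a point. More precisely, for $\dim X>0$ the saddles have both adjoints, while the cup has a right adjoint and no left adjoint.
\item For $X=\A^n$ with $n\geqslant1$, the action of $\operatorname{Diff}(T^2)$ on the state space of the torus does not commute with the local operators~$x_i$. Hence the untruncated theory is not linear over $\C[x,\alpha]$.
\end{enumerate}
\end{theorem}

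One would most like to have such a 3-category for all holomorphic symplectic manifolds, with the compact ones 3-dualisable. We do not achieve this, since our construction needs the global polarisation of a cotangent bundle. Theorem~\ref{thm:tqft} is also only a statement about 2-categories: we do not construct an $(\infty,2)$-category of defect bordisms.

\section{The untruncated target category}\label{sec:target}

In Section~\ref{subsec:spans} we organise surface defects into a 2-category of spans, and in Section~\ref{subsec:sheaves} we add line and point defects. Sections~\ref{subsec:mf} and~\ref{subsec:affine} translate the result into matrix factorisations.

Categories are $\infty$-categories, and we suppress the choice of universes. We write $\Sch$ for the category of separated derived schemes almost of finite type over~$\C$, and all fibre products are derived. Varieties are connected. Horizontal, vertical and monoidal composition are denoted $\circ$, $\cdot$ and~$\bt$.

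\subsection{Spans with potentials}\label{subsec:spans}

A category with pullbacks has a category $\Span$ of spans, and an $(\infty,2)$-category $\Span_2$ of spans and spans of spans. Both constructions preserve products and are functorial for pullback-preserving functors \cite{Ha,CHS}.

Let $\Tors$ be the category of pairs $(Z,\tau)$, where $Z\in\Sch$ and $\tau\colon Z\to\mathrm B\Ga$ is a $\Ga$-torsor. Equivalently, $\tau$ is a point of $\Omega^\infty(\Gamma(Z,\Oo)[1])$. Pullbacks in $\Tors$ are computed on underlying schemes, and they are preserved by the symmetric monoidal product $(Z\times Z',\tau+\tau')$. We define $\Sp$ to be the full symmetric monoidal subcategory of $\Span_2(\Tors)$ on the objects $(X,0)$, with $X$ a smooth variety.

An automorphism of the trivial torsor is a function. So a 1-morphism $f=(Y,W)\colon X\to X'$ in~$\Sp$ is a span $X\leftarrow Y\to X'$ in $\Sch$ together with $W\colon Y\to\A^1$. Composition forms fibre products and adds potentials. The Hom categories are
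\[
\Sp(X,X')=\Span(\Sch_{/S})\,,\qquad S:=X\times X'\times\A^1\,.
\]
In particular, $\V:=\Sp(\one,\one)$ is the category of schemes with potential and spans between them, with $(Z,V)\bt(Z',V')=(Z\times Z',V+V')$. It acts on all Hom categories of~$\Sp$.

\begin{lemma}\label{lem:closed}
Every object of $\V$ is dualisable. For 1-morphisms $f=(Y,W)$ and $g=(Y',W')$ from $X$ to~$X'$, the object
\[
[f,g]:=\big(Y\times_{X\times X'}Y',\;W'-W\big)\in\V
\]
represents the functor $v\mapsto\Map(v\bt f,g)$.
\end{lemma}

\begin{proof}
The dual of $(Z,V)$ is $(Z,-V)$, with evaluation and coevaluation given by the diagonal. For $v=(Z,V)$, both $\Map(v\bt f,g)$ and $\Map(v,[f,g])$ are the space of schemes over the locus $V=W'-W$ in $Z\times(Y\times_{X\times X'}Y')$. This identification is composition with the 2-morphism $[f,g]\bt f\to g$ whose apex is $Y\times_{X\times X'}Y'$, so it is natural in~$v$.
\end{proof}

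Composing these universal 2-morphisms gives the following maps in~$\V$. Vertical composition $[g,h]\bt[f,g]\to[f,h]$ is the span through the triple fibre product. Horizontal composition $[f',g']\bt[f,g]\to[f'\circ f,g'\circ g]$ is the span through the fibre product of $[f',g']$ and $[f,g]$ over the middle variety. Monoidal composition is the product.

\subsection{Line and point defects}\label{subsec:sheaves}

The next statement is Stefanich's construction \cite[Sect.\,2\,\&\,3]{Ste}, applied to~$\Sp$.

\begin{proposition}\label{prop:enrich}
A lax symmetric monoidal functor $D$ from $\V$ to categories determines a symmetric monoidal $(\infty,3)$-category $\Sp_D$ and a symmetric monoidal functor $\Sp\to\Sp_D$, naturally in~$D$. The objects and 1-morphisms of $\Sp_D$ are those of~$\Sp$. One has $\Hom(f,g)=D([f,g])$, and compositions are obtained by applying $D$ to the maps above.
\end{proposition}

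\begin{proof}
We use three facts.
\begin{itemize}
\item $(\infty,2)$-categories with an action of $\mathrm B\V$ are equivalent, symmetric monoidally, to categories enriched in $\V$-module categories \cite[Prop.\,2.2]{Ste}.
\item Since all objects of $\V$ are dualisable, the $\V$-module categories that admit Hom objects embed symmetric monoidally into $\V$-enriched categories \cite[Rem.\,2.6]{Ste}.
\item Change of enrichment along a lax symmetric monoidal functor is lax symmetric monoidal \cite{GH}.
\end{itemize}
There is a symmetric monoidal functor $\mathrm B\V\to\Sp$. By the first two facts and Lemma~\ref{lem:closed}, $\Sp$ is therefore a commutative algebra in categories enriched in $\V$-enriched categories. By the third we may apply $D$ to its innermost Hom objects, which defines~$\Sp_D$. Applying $\Map(\one,-)$ instead returns~$\Sp$, and the unit of~$D$ gives a monoidal transformation $\Map(\one,-)\to D$.
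\end{proof}

We now choose~$D$. By \cite[Ch.\,5]{GR}, ind-coherent sheaves form a symmetric monoidal functor from $\Span(\Sch)$ to presentable $\C$-linear stable categories. It sends a span with left leg~$a$ and right leg~$b$ to $b_*a^!$.

The functor $\Span(\Sch)\to\V$, $Z\mapsto(Z,0)$, is symmetric monoidal. Its right adjoint takes $(Y,W)$ to the derived zero locus~$Y_0$ of~$W$, because a span from $(Z,0)$ to $(Y,W)$ is a scheme over $Z\times Y_0$. Right adjoints of symmetric monoidal functors are lax symmetric monoidal. Hence so is
\[
D^+(Y,W):=\IndCoh(Y_0)\,.
\]
Its value on the unit is $\IndCoh(\Spec\C[\epsilon])$ with convolution, where $\epsilon$ has degree~$-1$. The monoidal unit~$\C$ of this category is a compact generator, with endomorphism algebra $\C[u]$ for $u$ of degree~2. So $D^+$ takes values in $\C[u]$-linear categories, and we can set
\[
D:=D^+\otimes_{\C[u]}\C[u^{\pm1}]\,.
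\]
The category $D(Y,W)$ is $\Z_2$-graded and compactly generated by the coherent sheaves on~$Y_0$. Their Hom complexes are obtained from the usual ones by inverting~$u$. This is the model of matrix factorisations used in \cite{Pr,BRTV}.

\begin{definition}
We set $\RW:=\Sp_D$.
\end{definition}

Explicitly, $\Hom(f,g)=\IndCoh(Y\times_SY')[u^{-1}]$, and vertical composition is
\begin{equation}\label{eq:convolution}
\G\cdot\F=q_*\delta^!(\F\boxtimes\G)\,.
\end{equation}
Here $\delta$ maps $Y\times_SY'\times_SY''$ to $(Y\times_SY')\times(Y'\times_SY'')$, and $q$ forgets the middle factor. All compositions preserve colimits in each variable. A 2-morphism of~$\Sp$ with apex~$Z$ is sent to the pushforward of the dualising complex~$\omega_Z$. In particular $1_f=\Delta_*\omega_Y$, which is compact if $Y$ is smooth.

The \textsl{support} of $\F\in D(Y,W)$ is the complement of the largest open subset of~$Y$ on which $\F$ vanishes.

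\begin{lemma}\label{lem:support}
Let $C\subset Y$ be closed, and let $L$ be a line bundle on~$Y$. The objects of $D(Y,W)$ with support in~$C$ form the localising subcategory generated by the sheaves $L\otimes\Oo_Z$, for integral closed $Z\subset C\cap Y_0$. The compact ones lie in the thick subcategory generated by these sheaves.
\end{lemma}

\begin{proof}
We may take $L$ trivial. Ind-coherent sheaves on~$Y_0$ that vanish off~$C$ are generated by the coherent ones \cite[Sect.\,4.1]{Ga}. A coherent sheaf supported on~$C$ has a finite filtration by ideal sheaves of integral closed subschemes $Z\subset C$. A nonzero ideal in $\Oo_Z$ has a quotient with smaller support, so by Noetherian induction the $\Oo_Z$ generate. Now view $D$ as the $u$-local objects of~$D^+$ and invert~$u$. The last claim holds because the generators are compact.
\end{proof}

\subsection{Matrix factorisations}\label{subsec:mf}

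For a smooth $\C$-algebra~$R$ and $V\in R$, let $\MF(R,V)$ be the dg category of matrix factorisations of~$V$ on projective modules of any rank. It is compactly generated by those of finite rank. It also agrees with the absolute derived category of all curved modules, so any curved module defines an object of it \cite[Sect.\,3.6\,\&\,3.11]{Po}.

The following form of Koszul duality is essentially known \cite{Or,Is,Hi,Pr,BRTV}. We include the proof because we need it for sequences that are not regular.

\begin{lemma}\label{lem:koszul}
Let $V,s_1,\dots,s_n\in R$, and let $Z\subset\Spec R$ be the derived zero locus of~$s$.
\begin{enumerate}
\item There is an equivalence $\Phi\colon D(\Spec R,V)\to\MF(R,V)$. It takes external products to~$\otimes_\C$ and pushforwards to restriction of scalars. For a map~$\phi$ of smooth affine schemes it takes $\phi^!$ to $\omega_\phi\otimes\phi^*$.
\item Pull-push along $Z\leftarrow Z\times\A^n\to\Spec R[\gamma_1,\dots,\gamma_n]$ is an equivalence
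\[
D(Z,V)\lra D(\Spec R[\gamma],V+\gamma\cdot s)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z_0=\Spec A$, where $A=R[\eta_1,\dots,\eta_n,\epsilon]$ with $d\eta_i=s_i$ and $d\epsilon=V$. Call a dg $A$-module \textsl{strict} if it is bounded and finitely generated projective over~$R$. Every coherent module has a strict model: truncate a semi-free resolution sufficiently far down, using that $R$ has finite global dimension.

Adjoin variables $u,\chi_1,\dots,\chi_n$ of degree~2. A strict module~$M$ has the Koszul resolution $A\otimes_RM\otimes\C[u,\chi]^*$, where the star is the graded dual. This shows that a dg model for coherent modules is given by the strict modules, with Hom complexes
\begin{equation}\label{eq:koszulhom}
\Big(\Hom_R(M,N)[u,\chi]\,,\;\big[d+u\epsilon+\chi\cdot\eta,\,-\big]\Big)\,.
\end{equation}
The variable $u$ here is, up to sign, the previous one. Indeed, both act by the class of the extension obtained by convolving with $\C[1]\to\C[\epsilon]\to\C$.

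Let $\Phi_s(M)$ be $M[\gamma]$, graded modulo~2, with the operator $d+\epsilon+\gamma\cdot\eta$. This operator squares to $V+\gamma\cdot s$. Inverting~$u$ in~\eqref{eq:koszulhom} and setting $\chi_i=u\gamma_i$ gives the Hom complex from $\Phi_s(M)$ to $\Phi_s(N)$. Hence $\Phi_s$ extends to a fully faithful, colimit-preserving functor $D(Z,V)\to\MF(R[\gamma],V+\gamma\cdot s)$.

(i) Let $\Phi$ be the case $n=0$. A finite rank factorisation $P_1\rightleftarrows P_0$ is the image of the complex $P_1\to P_0$ on which $\epsilon$ acts by the other map. So $\Phi$ is an equivalence. On strict modules, external products and $\phi^*$ are underived tensor products, with which $\Phi$ commutes. These compatibilities extend by continuity. Passing to right adjoints gives the claim for~$\phi_*$. Finally $\phi^!=\omega_\phi\otimes\phi^*$, since $\phi$ is a local complete intersection morphism \cite[Sect.\,7]{Ga}.

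(ii) Up to the shift~$[n]$, the functor sends $M$ to $M[\gamma]$ with the new generator~$\epsilon$ acting as $\epsilon+\gamma\cdot\eta$. Its composite with $\Phi$ is thus $\Phi_s[n]$, so it is fully faithful.

On any factorisation of $V+\gamma\cdot s$, the $\gamma_i$-derivative of the differential is a null-homotopy for~$s_i$. So all objects of the codomain are supported on $\{s=V=0\}\times\A^n$. By Lemma~\ref{lem:support} the codomain is generated by coherent sheaves on this product, and hence by pullbacks from $\{s=V=0\}$. These lie in the image.
\end{proof}

\begin{corollary}[Kn\"orrer periodicity]\label{cor:knoerrer}
Let $(Y,W)$ be a fibred 1-morphism with $Y$ affine. Suppose that $s_1,\dots,s_n\in\Oo(Y)$ have smooth derived zero locus~$Z$. Then the span $Z\leftarrow Z\times\A^n\to Y\times\A^n$ is an equivalence $(Z,W)\to(Y\times\A^n,W+\gamma\cdot s)$ in $\RW$.
\end{corollary}

\begin{proof}
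It suffices that composition with this 2-morphism is an equivalence on $\Hom(h,-)$ when $h$ is its source or its target. In both cases $h=(H,U)$ with $H$ smooth and affine. Then $H\times_{X\times X'}Y$ is smooth and affine, and Lemma~\ref{lem:koszul}(ii) applies with $V=W-U$.
\end{proof}

\subsection{The affine part}\label{subsec:affine}

Call a 1-morphism $\A^n\to\A^m$ \textsl{polynomial} if it is of the form $(\A^n\times\A^m\times\A^k,W)$, with the projections as legs. These are the 1-morphisms of~$\mathcal C$, and they are composed in the same way. Let $\RW^{\mathrm{aff}}$ consist of the affine spaces, the 1-morphisms equivalent to polynomial ones, and all higher morphisms between those.

\begin{proof}[Proof of Theorem~\ref{thm:pivotal}(i)]
Consider any span between affine spaces whose apex is an affine space. Applying Corollary~\ref{cor:knoerrer} to the equations of its graph shows that it belongs to $\RW^{\mathrm{aff}}$. So $\RW^{\mathrm{aff}}$ is a symmetric monoidal subcategory. The same corollary identifies its identities with the potentials $\gamma\cdot(x'-x)$ used in~$\mathcal C$, and likewise its braidings.

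For polynomial $f=(Y,W)$ and $g=(Y',W')$, Lemma~\ref{lem:koszul}(i) gives an equivalence
\[
\Psi:=\Phi[\dim Y']\colon\Hom(f,g)\lra\MF\big(\Oo(Y\times_{X\times X'}Y'),\,W'-W\big)\,.
\]
On affine spaces every relative dualising complex is a shift by the relative dimension. We compare compositions using the spans listed after Lemma~\ref{lem:closed}.

In vertical composition one pulls back along a base change of the diagonal of~$Y'$. So under~$\Phi$ it becomes $\otimes_{\Oo(Y')}$ followed by the shift $[-\dim Y']$, and under~$\Psi$ it becomes $\otimes_{\Oo(Y')}$.

Under~$\Phi$, horizontal composition over~$X'$ becomes $\otimes_{\Oo(X')}$ followed by $[-\dim X']$, with both copies of $\Oo(X')$ acting on the result in the same way. The dimension of a composite apex is the sum of the two dimensions minus $\dim X'$, so $\Psi$ again removes the shift.

Monoidal composition becomes~$\otimes_\C$. The 2-morphism given by a relabelling of variables becomes the structure sheaf of its graph, whose free resolution is the Koszul factorisation used in~$\mathcal C$. This covers unit 2-morphisms and associators.

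Thus $\Psi$ identifies the Hom categories, compositions and associators of the two 2-categories. Since weak units are unique, it is an equivalence.
\end{proof}

\section{Pivotality and the extended defect TQFT}

In Section~\ref{subsec:pivotal} we finish the proof of Theorem~\ref{thm:pivotal}. In Section~\ref{subsec:tqft} we construct the defect TQFT by pushing and pulling along spaces of fields.

\subsection{Pivotality}\label{subsec:pivotal}

The diagonal of~$X$, with zero potential, gives 1-morphisms $\coev\colon\one\to X\bt X$ and $X\bt X\to\one$. Both zig-zag composites are the identity span, so $X$ is self-dual.

For $f=(Y,W)\colon X\to X'$, let $f^\dagger=(Y,-W)\colon X'\to X$ be the reversed span, so that $f^{\dagger\dagger}=f$. Let
\[
\eta_f\colon1_X\lra f^\dagger\circ f\,,\qquad\varepsilon_f\colon f\circ f^\dagger\lra1_{X'}
\]
be the 2-morphisms of~$\Sp$ with apex~$Y$, mapped diagonally to $Y\times_{X'}Y$ and $Y\times_XY$.

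Take 1-morphisms $a\colon X_0\to X$ and $b\colon X_0\to X'$, with apexes $Y_a$ and~$Y_b$. Both $[f\circ a,b]$ and $[a,f^\dagger\circ b]$ are the limit of one cyclic diagram, in which $Y_a$, $Y$ and~$Y_b$ are joined along $X$, $X'$ and~$X_0$. Both carry the potential $W_b-W-W_a$. This gives a tautological identification
\begin{equation}\label{eq:bend}
[f\circ a,b]=[a,f^\dagger\circ b]\,.
\end{equation}

\begin{lemma}\label{lem:bend}
In $\RW$, the functors
\[
\xi\longmapsto(1\circ\xi)\cdot(\eta_f\circ1)\,,\qquad\zeta\longmapsto(\varepsilon_f\circ1)\cdot(1\circ\zeta)
\]
are obtained by applying~$D$ to~\eqref{eq:bend} and to its inverse. The same holds for the analogous functors in which $f$ is composed on the right.
\end{lemma}

\begin{proof}
First let $\xi$ be a 2-morphism of~$\Sp$ with apex~$Z$. Then $1\circ\xi$ has apex $Z\times_{X'}Y$. The second leg of $\eta_f\circ1$ is a base change of the diagonal $Y\to Y\times_{X'}Y$. So the composite has apex
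\[
(Z\times_{X'}Y)\times_{Y\times_{X'}Y}Y=Z\,,
\]
with its original map to the cyclic diagram. This calculation takes place in $\Tors$, so it includes the potentials. The other three cases are obtained by reversing spans.

Now replace $a$ by $v\bt a$ with $v=[f\circ a,b]$, and take for $\xi$ the universal 2-morphism of Lemma~\ref{lem:closed}. This shows that the map $[f\circ a,b]\to[a,f^\dagger\circ b]$ in~$\V$ induced by~$\eta_f$ is~\eqref{eq:bend}. Argue in the same way in the other cases, and apply~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivotal}(ii) and (iii)]
The two functors of Lemma~\ref{lem:bend} are mutually inverse. Evaluating their composites on $1_f$ and $1_{f^\dagger}$ gives the zig-zag identities for $f\dashv f^\dagger$. Replacing $f$ by~$f^\dagger$ gives $f^\dagger\dashv f$.

We call the functors of the lemma \textsl{bendings}. A mate is a composite of two bendings, and each of them leaves the cyclic diagram unchanged. So the left and the right mate are both $D$ of the flip
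\[
[f,g]=Y\times_{X\times X'}Y'\lra Y'\times_{X'\times X}Y=[g^\dagger,f^\dagger]\,.
\]
They are therefore naturally equivalent.

For composable $f$ and~$g$, each comparison map $f^\dagger\circ g^\dagger\to(g\circ f)^\dagger$ is obtained from an identity by bending $f$ and~$g$ one at a time, and bending $g\circ f$ as a whole. By the lemma, on either side the result is the tautological isomorphism between the two spans. Finally, the adjunction data of an identity 1-morphism are unitors. Passing to isomorphism classes gives the pivotality relations of \cite[Sect.\,2.1]{BCFR} in $\Ho_2(\RW)$.
\end{proof}

\subsection{The extended defect TQFT}\label{subsec:tqft}

We use the symmetric monoidal 2-category $\Borddef$ of \cite[Sect.\,3.1]{BCFR}. Its 2-morphisms are classes of stratified oriented surfaces with corners, whose $j$-strata have labels in a set~$D_j$. For us, $D_2$ and~$D_1$ are the objects and 1-morphisms of~$\Sp$. An element of~$D_0$ is a 2-morphism
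\[
\varphi\colon1_X\lra f_m^{\pm}\circ\dots\circ f_1^{\pm}
\]
in $\Ho_2(\RW)$, where $m\geqslant0$, $f^+=f$ and $f^-=f^\dagger$. As in \cite{BCFR}, one incident line is singled out as the first at each junction.

The proof of Theorem~\ref{thm:tqft} has three steps. Without defects, the first two reduce to the construction in \cite{CHS}.

\subsubsection*{Spaces of fields}

Let $\mathbb L$ be the category with objects $D_2\sqcup D_1$ whose only non-identity arrows are $f\to s(f)$ and $f\to t(f)$, for $f\in D_1$. Each $f$ is a span in $\Tors$, so the labels define a diagram $\mathbf X\colon\mathbb L\to\Tors$.

Let $\E$ be the category of diagrams of spaces on~$\mathbb L$ that are finite colimits of corepresentable ones. For $K\in\E$, let $F(K)$ be the scheme of natural transformations from $K$ to the diagram of schemes underlying~$\mathbf X$. It is a finite limit of labels, and $F$ takes finite colimits to limits.

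Write $|K|$ for the colimit of~$K$. The compatible torsors on~$\mathbf X$ give a map $F(K)\to\Map(|K|,\mathrm B\Ga)$. Extending linearly, we obtain a map of complexes
\begin{equation}\label{eq:integrate}
C_*(|K|;\C)\lra\Gamma\big(F(K),\Oo\big)[1]
\end{equation}
which is natural in~$K$.

Let $\E^\sharp$ be the category of pairs $(K,c)$ with $c\in\Omega^\infty C_*(|K|;\C)$. Its pushouts are computed in~$\E$, and its monoidal product is $(K\sqcup K',c+c')$. Since \eqref{eq:integrate} is natural and additive, it defines a symmetric monoidal functor $(\E^\sharp)^{\mathrm{op}}\to\Tors$ that takes pushouts in $\E^\sharp$ to pullbacks. Hence we get a symmetric monoidal functor
\begin{equation}\label{eq:fields}
\Cospan_2(\E^\sharp)\lra\Span_2(\Tors)\,.
\end{equation}

\subsubsection*{Bordisms without junctions}

Let $M$ be an object, a 1-morphism, or a surface without junctions. Its defects form a co-oriented hypersurface. Let $K_M(f)$ be the part of this hypersurface labelled~$f$. Let $K_M(X)$ be the part labelled~$X$ of the manifold obtained by cutting $M$ along the hypersurface. The two sides of a defect give the maps from $K_M(f)$ to $K_M(s(f))$ and $K_M(t(f))$.

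A triangulation shows that $K_M\in\E$. Its colimit reglues the cut pieces, so $|K_M|\simeq M$. Disjoint unions become coproducts. Gluings become pushouts, because they are objectwise gluings along cofibrations. We abbreviate $F(K_M)$ to $F(M)$.

The signs of the points of an object~$P$ define a 0-cycle~$[P]$. Lifting the cospan of a 1-morphism $\ell\colon P\to P'$ to~$\E^\sharp$ means choosing a 1-chain~$[\ell]$ with boundary $[P']-[P]$. Lifting the twofold cospan of a surface $\Sigma\colon\ell\to\ell'$ means choosing a 2-chain with boundary $[\ell']-[\ell]$. In both cases the orientation selects one component of the space of choices, namely the fundamental chains. This component is contractible, since $H_j(M)=0$ for $j>\dim M$. Under gluing and disjoint union, sums of fundamental chains are fundamental.

We have thus assigned morphisms of $\Ho_2\Cospan_2(\E^\sharp)$ to bordisms, invariantly under stratified isomorphisms. The comparison isomorphisms for composition and monoidal product are given by the universal property of pushouts and coproducts.

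The structure morphisms of the bordism 2-category are mapping cylinders of the canonical identifications between different ways of gluing the same pieces \cite[Ch.\,3]{SP}. So each coherence axiom for a symmetric monoidal 2-functor compares two maps out of one iterated pushout, both induced by the inclusions of the pieces. They agree in~$\E$ by the universal property, and in~$\E^\sharp$ by the contractibility just noted.

Composing with \eqref{eq:fields} and with $\Sp\to\RW$, we obtain a symmetric monoidal 2-functor~$\zz^\circ$ on bordisms without junctions. It sends $(X,\pm)$ to~$X$. An interval with one defect $(f,\pm)$ has $Y$ as its scheme of fields and is sent to~$f^\pm$. A square with a U-shaped $f$-line also has fields~$Y$, and is sent to the corresponding adjunction 2-morphism of Section~\ref{subsec:pivotal}.

\subsubsection*{Junctions}

Let $\Sigma$ have junctions labelled $\varphi_1,\dots,\varphi_r$. Remove a small open disc around each, and regard the new boundary circles $C_1,\dots,C_r$ as additional incoming components. This gives a surface~$\Sigma^\circ$ without junctions.

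Cutting $C_i$ before its first line identifies $\zz^\circ(C_i)\in\V$ with $[1_X,f_m^\pm\circ\dots\circ f_1^\pm]$. So $\varphi_i$ is a 2-morphism $1_\one\to\zz^\circ(C_i)$, and we can set
\[
\zz(\Sigma):=\zz^\circ(\Sigma^\circ)\cdot(1\bt\varphi_1\bt\cdots\bt\varphi_r)\,.
\]
By symmetry this does not depend on the order of the junctions. It does not depend on the discs, because any two choices are related by a stratified isotopy.

Removing discs commutes with both gluings and with disjoint union. The $\varphi_i$ are 2-morphisms between endomorphisms of~$\one$, so they commute with all three compositions. Hence $\zz$ preserves the compositions, and the comparison isomorphisms of~$\zz^\circ$ are natural for all defect bordisms. Thus $\zz$ is a symmetric monoidal 2-functor.

Explicitly, $\zz(\Sigma)$ is obtained from $\varphi_1\boxtimes\dots\boxtimes\varphi_r$ by applying~$D$ to the span
\begin{equation}\label{eq:pullpush}
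\prod_iF(C_i)\longleftarrow F(\Sigma^\circ)\lra F(\partial\Sigma)\,.
\end{equation}
For a square with a single junction~$\varphi$ and radial lines both legs are isomorphisms, so the value is~$\varphi$. If all labels are affine, then every 1-morphism is sent to a composite of monoidal products of labels, their adjoints, diagonals and braidings. These lie in $\RW^{\mathrm{aff}}$. This proves Theorem~\ref{thm:tqft}.\qed

\medskip

By functoriality, decomposing a defect bordism into elementary pieces and evaluating it in the graphical calculus always yields $\zz(\Sigma)$. For the duality data determined by~$\zz$, this is the independence of choices that is assumed in \cite[Sect.\,3.2]{BCFR}.

\section{Dualisability of line defects}\label{sec:lines}

We prove the two implications of Theorem~\ref{thm:lines} in Sections~\ref{subsec:suff} and~\ref{subsec:nec}, each under weaker hypotheses. Fix $f=(Y,W)$ and $g=(Y',W')$ from $X$ to~$X'$, and put $P=Y\times_{X\times X'}Y'$. We only treat right adjoints. The proofs for left adjoints are obtained by reversing the order of all factors in~\eqref{eq:convolution}.

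\subsection{Existence of adjoints}\label{subsec:suff}

For $\F\colon f\to g$, the functors $\F\cdot(-)$ preserve colimits, so they have right adjoints~$\rho_\F$. By the Yoneda lemma for 2-categories, $\F$ has a right adjoint if and only if the canonical maps
\begin{equation}\label{eq:BC}
\rho_\F(\G')\cdot\G\lra\rho_\F(\G'\cdot\G)
\end{equation}
are invertible for all composable $\G'$ and~$\G$. Dually, $\F$ has a left adjoint if the functors $\F\cdot(-)$ have left adjoints that commute with precomposition in the same way.

\begin{lemma}\label{lem:graphs}
\begin{enumerate}
\item The 2-morphisms $f\to g$ with a right adjoint form a thick subcategory.
\item For a map $p\colon Y\to Y'$ over~$S$, let $\langle p\rangle\colon f\to g$ be given by the span $Y=Y\to Y'$. If $p$ is proper, then $\langle p\rangle$ has a right adjoint. If $p$ has finite Tor-dimension, then $\langle p\rangle$ has a left adjoint~$\langle p\rangle^L$, and $\langle p\rangle^L\cdot(-)=(1\times p)^*$.
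\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides of \eqref{eq:BC} are exact contravariant functors of~$\F$, and the map is natural in~$\F$.

(ii) It suffices to work in $\Sp_{D^+}$, which maps to $\RW$. There $\langle p\rangle\cdot(-)$ is
\[
(1\times p)_*\colon\IndCoh(H\times_SY)\lra\IndCoh(H\times_SY')\,,
\]
where $H$ is the apex of the source. In the first case this has the right adjoint $(1\times p)^!$, and in the second case the left adjoint $(1\times p)^*$.

By~\eqref{eq:convolution}, precomposition is an external product, followed by a $!$-pullback and a pushforward in the variable~$H$. The squares that these maps form with $1\times p$ are cartesian. In a cartesian square, $!$-pullback along a proper map and $*$-pullback along a map of finite Tor-dimension commute with arbitrary pushforwards and $!$-pullbacks, via the canonical mates. Both also commute with external products. See \cite[Sect.\,3.4--3.6, 4.6\,\&\,7.1]{Ga} for these facts. So the criterion above is satisfied.
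\end{proof}

\begin{proposition}\label{prop:suff}
Let $Y$ be smooth. If $\F\colon f\to g$ is compact and its support is proper over~$Y'$, then $\F$ has a right adjoint.
\end{proposition}

\begin{proof}
Let $i\colon Z\to P_0=Y\times_SY'$ be an integral closed subscheme of the support, with projections $a\colon Z\to Y$ and $b\colon Z\to Y'$. The map~$b$ is proper by assumption. The map~$a$ has finite Tor-dimension because $Y$ is smooth. By Lemma~\ref{lem:graphs}(ii), the 2-morphism $\langle b\rangle\cdot\langle a\rangle^L$ has a right adjoint. Base change gives
\[
\langle b\rangle\cdot\langle a\rangle^L=(1\times b)_*(1\times a)^*\Delta_*\omega_Y=i_*a^*\omega_Y\,.
\]
Locally on the components of~$Y$, the complex $\omega_Y$ is a shifted line bundle. So by Lemma~\ref{lem:support}, $\F$ lies in the thick subcategory generated by these objects. Now apply Lemma~\ref{lem:graphs}(i).
\end{proof}

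\subsection{Necessity of the conditions}\label{subsec:nec}

\begin{proposition}\label{prop:nec}
Let $Y$ be smooth, and let $\F\colon f\to g$ have a right adjoint~$\F^R$. Then $\F$ is compact. If $g$ is fibred, then the support~$C$ of~$\F$ is proper over~$Y'$.
\end{proposition}

\begin{proof}
The functors $\F\cdot(-)$ and $(-)\cdot\F^R$ have the colimit-preserving right adjoints $\F^R\cdot(-)$ and $(-)\cdot\F$. So they preserve compact objects. In particular $\F=\F\cdot1_f$ is compact.

Now let $g$ be fibred, so that $P$ is smooth. Properness is local on~$Y'$. For an open embedding~$j$ into~$Y'$, the restriction $\langle j\rangle^L\cdot\F$ again has a right adjoint. We may therefore assume that $Y'$ is affine.

\textsl{Step 1: for compact $\G\colon f\to g$, the $\Z_2$-graded cohomology of $\Hom(\G,\F)$ is finitely generated over $\Oo(Y')$.} By adjunction,
\[
\Hom(\G,\F)=\Hom(\G,1_g\cdot\F)\simeq\Hom(\G\cdot\F^R,1_g)\,.
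\]
This is compatible with endomorphisms of~$1_g$, hence $\Oo(Y')$-linear. Both $\G\cdot\F^R$ and $1_g$ are compact. By Lemma~\ref{lem:koszul}(i) they are summands of finite rank matrix factorisations on the smooth affine scheme $Y'\times_{X\times X'}Y'$. So the cohomology is finitely generated over the functions on that scheme. The ideal of the diagonal acts as zero on~$1_g$, which proves the claim.

\textsl{Step 2: choice of a curve.} Suppose that $C$ is not proper over~$Y'$. By Nagata's theorem, $C$ is dense and open in a scheme $\overline C\neq C$ that is proper over~$Y'$. Choose an integral curve in~$\overline C$ that meets both $C$ and its complement. Its intersection~$Z$ with~$C$ is a closed integral curve in~$P$ that is not proper over~$Y'$. In particular $Z$ is not complete, so it is affine.

\textsl{Step 3: contradiction.} Since $P$ is smooth, $\Oo_Z$ is a perfect complex on~$P$. Hence $\G:=\F\otimes\Oo_Z^\vee$ is compact, and
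\[
\Hom(\G,\F)=\Gamma\big(P,\,\mathcal End(\F)\otimes\Oo_Z\big)\,.
\]
Here $\mathcal End(\F)$ is the quasi-coherent complex whose sections on an open set are the endomorphisms of the restriction of~$\F$. By Lemma~\ref{lem:koszul}(i) its $\Z_2$-graded cohomology sheaf is coherent, and the support of that sheaf is~$C$.

Let $\mathcal N$ be the $\Z_2$-graded cohomology sheaf of $\mathcal End(\F)\otimes\Oo_Z$. It is coherent and supported in~$Z$. At the generic point of~$Z$, the sheaf $\Oo_Z$ is resolved by the Koszul complex on a regular system of parameters. Applying Nakayama's lemma once for each parameter shows that $\mathcal N$ is nonzero there.

Since $Z$ is affine, coherent sheaves supported in~$Z$ have no higher cohomology. So the cohomology of $\Hom(\G,\F)$ is $\Gamma(\mathcal N)$, and this surjects onto $\Gamma(\mathcal N/I_Z\mathcal N)$. The latter module has full support on the integral scheme~$Z$, so it contains a copy of~$\Oo(Z)$. By Step~1, $\Oo(Z)$ is finite over $\Oo(Y')$. This contradicts Step~2.
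\end{proof}

Together, Propositions~\ref{prop:suff} and~\ref{prop:nec} prove Theorem~\ref{thm:lines}. They also show that a bulk line defect $1_X\to1_X$ is dualisable if and only if it is compact, because the support condition is then automatic.

Fibredness cannot be dropped from the theorem. The Kn\"orrer equivalence from $(\{0\},0)$ to $(\A^1\times\A^1,\gamma x)$, between 1-morphisms $\one\to\A^1$, has a left adjoint. But its support is the $\gamma$-line, which is not proper over $\{0\}$.

For affine models the theorem takes a purely algebraic form.

\begin{corollary}
Let $M$ be a matrix factorisation of $V(\beta,x,y)-W(\alpha,x,y)$, viewed as a 2-morphism in $\RW^{\mathrm{aff}}$. Then $M$ has a right adjoint if and only if it is a homotopy summand of a finite rank factorisation and $H^*\End(M)$ is finitely generated over $\C[\beta,x,y]$. For left adjoints, replace $\beta$ by~$\alpha$.
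\end{corollary}

\begin{proof}
The support of a compact~$M$ is that of the finitely generated module $H^*\End(M)$. A map of affine schemes is proper if and only if it is finite.
\end{proof}

\section{The third dimension}\label{sec:third}

We prove the two parts of Theorem~\ref{thm:third} in turn.

\subsection{Saddles and cups}

If $X$ is 3-dualisable, then the unit and counit of $\coev\dashv\coev^\dagger$ have both adjoints. They are the \textsl{cup} $\eta:=\eta_{\coev}$ and the \textsl{saddle}~$\varepsilon_{\coev}$. The opposite saddle $\eta_{\coev^\dagger}$ is the same sheaf with source and target exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:third}(i)]
The source and target of a saddle both have apex $X\times X$. The saddle is the pushforward of~$\omega_X$, and its support maps to both apexes as the diagonal. So it has both adjoints by Proposition~\ref{prop:suff} and its mirror image.

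The cup goes from the point to $\coev^\dagger\circ\coev=(LX,0)$, where $LX=X\times_{X\times X}X$. It equals $\iota_*\omega_X$ for the closed embedding $\iota\colon X\to LX$. So it has a right adjoint by Proposition~\ref{prop:suff}.

Suppose that $\eta$ has a left adjoint~$\eta^L$. Then $\eta^L\cdot(-)$ preserves compact objects. So for compact $\G\in D(LX,0)$, the complex
\[
\Hom(\G,\eta)\simeq\Hom(\eta^L\cdot\G,1_{1_\one})
\]
has finite rank over $\C[u^{\pm1}]$. By the K\"unneth formula, $D(LX,0)=\IndCoh(LX)\otimes\C[u^{\pm1}]$. Take for $\G$ the skyscraper sheaf at a closed point~$x$. The fibre of~$\iota$ over~$x$ is $\Spec\Sym(T_x^*X[2])$, so base change gives
\[
\Hom(\G,\eta)=x^!\iota_*\omega_X\otimes\C[u^{\pm1}]=\Sym\big(T_xX[-2]\big)\otimes\C[u^{\pm1}]\,.
\]
This has infinite rank if $\dim X>0$.
\end{proof}

\subsection{Local operators on the torus}

By \cite{CHS}, sending a bordism~$M$ to $\Map(M,X)$ is a symmetric monoidal functor from the $(\infty,2)$-category of bordisms to $\Span_2(\Sch)$. Composing with $\Sp\to\RW$ gives an untruncated bulk theory~$\zz_X$. It is the periodisation of the theory in \cite{Ste}, and its values are those of~\eqref{eq:pullpush} in the absence of defects. For a closed surface~$\Sigma$,
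\[
\zz_X(\Sigma)=\Gamma\big(\Map(\Sigma,X),\omega\big)\otimes\C[u^{\pm1}]\,,
\]
and $\operatorname{Diff}(\Sigma)$ acts through its action on the mapping scheme.

Let $X=\A^n$, and let $\Sigma$ have genus~$g$. The functions on $\Map(\Sigma,X)$ are
\[
\Sym\big(\langle x_1,\dots,x_n\rangle\otimes C_*(\Sigma)\big)=\C[x,\theta,\beta]\,,
\]
with $2gn$ generators~$\theta$ of degree~$-1$ and $n$ generators~$\beta$ of degree~$-2$. As a module over this algebra,
\begin{equation}\label{eq:statespace}
\Gamma\big(\Map(\Sigma,X),\omega\big)=\C[x]\otimes\C[\theta,\beta]^*[n]\,.
\end{equation}
Up to an overall shift this is $\C[x,\alpha]\otimes\bigwedge\C^{2gn}$, with $\alpha$ dual to~$\beta$. It agrees with the state spaces found in \cite{RW,BCR}.

\begin{proof}[Proof of Theorem~\ref{thm:third}(ii)]
The local operator~$x_i$ is multiplication by~$x_i$ on $1_{1_X}=\iota_*\omega_X$. By base change, inserting it at a point $p\in T^2$ acts on~\eqref{eq:statespace} as multiplication by the function $x_i\otimes[p]$.

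Let $S^1\subset\operatorname{Diff}(T^2)$ rotate one factor. Its fundamental class acts by an odd operator~$Q$ on the cohomology of both the algebra and the module. The module structure is $S^1$-equivariant and the fundamental class is primitive, so $Q$ obeys the Leibniz rule. Therefore
\[
[Q,x_i]=Q\big(x_i\otimes[p]\big)=x_i\otimes[S^1\cdot p]\,.
\]
The right-hand side is one of the generators~$\theta$. It acts on~\eqref{eq:statespace} by the transpose of multiplication, which is nonzero.

Now consider any extended TQFT with values in a symmetric monoidal $(\infty,3)$-category whose twofold looping is the $\Z_2$-graded derived category of $\C[x,\alpha]$. There $\operatorname{Diff}(T^2)$ acts on the state space by module maps, so $Q$ commutes with the scalars~$x_i$. Hence no such TQFT restricts to $\zz_{\A^n}$ with $x_i$ acting as the local operator.
\end{proof}

This obstruction comes from $H_1(\operatorname{Diff}(T^2))$. It does not exclude $\C[x,\alpha]$-linear theories that retain only the action of the mapping class group.

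\begin{thebibliography}{BCFR}

\bibitem[BCFR]{BCFR} I.~Brunner, N.~Carqueville, P.~Fragkos, D.~Roggenkamp, \textsl{Truncated affine Rozansky--Witten models as extended defect TQFTs}, arXiv:2307.06284.

\bibitem[BCR]{BCR} I.~Brunner, N.~Carqueville, D.~Roggenkamp, \textsl{Truncated affine Rozansky--Witten models as extended TQFTs}, Commun.\ Math.\ Phys.\ \textbf{400} (2023).

\bibitem[BN]{BZN} D.~Ben-Zvi, D.~Nadler, \textsl{Potent categorical representations}, arXiv:2510.07482.

\bibitem[BNP]{BNP} D.~Ben-Zvi, D.~Nadler, A.~Preygel, \textsl{Integral transforms for coherent sheaves}, J.~Eur.\ Math.\ Soc.\ \textbf{19} (2017).

\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, G.~Vezzosi, \textsl{Motivic realizations of singularity categories and vanishing cycles}, J.~\'Ec.\ polytech.\ Math.\ \textbf{5} (2018).

\bibitem[CHS]{CHS} D.~Calaque, R.~Haugseng, C.~Scheimbauer, \textsl{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, arXiv:2108.02473.

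\bibitem[CM]{CM} N.~Carqueville, D.~Murfet, \textsl{Adjunctions and defects in Landau--Ginzburg models}, Adv.\ Math.\ \textbf{289} (2016).

\bibitem[Ga]{Ga} D.~Gaitsgory, \textsl{Ind-coherent sheaves}, Mosc.\ Math.\ J.\ \textbf{13} (2013).

\bibitem[GH]{GH} D.~Gepner, R.~Haugseng, \textsl{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv.\ Math.\ \textbf{279} (2015).

\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, \textsl{A study in derived algebraic geometry, Vol.~I}, Math.\ Surveys Monogr.\ \textbf{221}, AMS, 2017.

\bibitem[Ha]{Ha} R.~Haugseng, \textsl{Iterated spans and classical topological field theories}, Math.\ Z.\ \textbf{289} (2018).

\bibitem[Hi]{Hi} Y.~Hirano, \textsl{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos.\ Math.\ \textbf{153} (2017).

\bibitem[Is]{Is} M.\,U.~Isik, \textsl{Equivalence of the derived category of a variety with a singularity category}, Int.\ Math.\ Res.\ Not.\ (2013).

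\bibitem[KR]{KR} A.~Kapustin, L.~Rozansky, \textsl{Three-dimensional topological field theory and symplectic algebraic geometry II}, arXiv:0909.3643.

\bibitem[KRS]{KRS} A.~Kapustin, L.~Rozansky, N.~Saulina, \textsl{Three-dimensional topological field theory and symplectic algebraic geometry I}, arXiv:0810.5415.

\bibitem[Lu]{Lu} J.~Lurie, \textsl{On the classification of topological field theories}, arXiv:0905.0465.

\bibitem[Or]{Or} D.~Orlov, \textsl{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc.\ Steklov Inst.\ Math.\ \textbf{246} (2004).

\bibitem[Po]{Po} L.~Positselski, \textsl{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{212} (2011).

\bibitem[Pr]{Pr} A.~Preygel, \textsl{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Ri1]{Ri1} L.~Riva, \textsl{Higher categories of push-pull spans, I: Construction and applications}, arXiv:2404.14597.

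\bibitem[Ri2]{Ri2} L.~Riva, \textsl{Higher categories of push-pull spans, II: Matrix factorizations}, arXiv:2409.00219.

\bibitem[RW]{RW} L.~Rozansky, E.~Witten, \textsl{Hyper-K\"ahler geometry and invariants of three-manifolds}, Selecta Math.\ \textbf{3} (1997).

\bibitem[SP]{SP} C.~Schommer-Pries, \textsl{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem[Ste]{Ste} G.~Stefanich, \textsl{Categorification of sheaf theory}, arXiv:2511.09553.

\bibitem[Stw]{Stw} W.~Stewart, \textsl{Relative dualizability and the cobordism hypothesis for defects}, arXiv:2609.32723.

\bibitem[Yi]{Yi} E.~Yiu, \textsl{Modeling Rozansky--Witten theory with sheaves of categories}, arXiv:2606.04502.

\end{thebibliography}

\end{document}
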